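\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{facts}[thm]{Facts}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\O}{\mathbb{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\us}{{\underline{s}}}
\newcommand{\ut}{{\underline{t}}}
\newcommand{\IW}{{}^I W}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\sgn}{\mathrm{sgn}}
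\newcommand{\rmod}{\mathrm{mod}\text{-}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Partial flag varieties and Koszul duality\\ in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Bruhat constructible perverse $\F_l$-sheaves on a partial flag variety are governed
by a Koszul algebra as soon as the integral intersection cohomology complexes are parity.
No condition on the prime $l$ is needed.
In particular this holds for minuscule flag varieties in every characteristic.
\end{abstract}

\section*{Introduction}

Let $G$ be a connected complex semisimple group with Borel subgroup $B$, let $P\supset B$ be parabolic
and put $X=G/P$. For a field $k$ write $\P(X,k)$ for the category of perverse $k$-sheaves
constructible with respect to the $B$-orbits. Beilinson, Ginzburg and Soergel \cite{BGS} proved that
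$\P(X,\Q_l)$ is the module category of a Koszul algebra, graded by the eigenvalues of Frobenius.

Modulo $l$ these eigenvalues collide, unless $l$ is large. Weidner \cite{We} showed that
$\P(X,\F_l)$ is still governed by a Koszul algebra under two assumptions: the complexes
$\IC_w^{\Z_l}$ are parity, and $l$ exceeds the weight range $\mathrm{wr}(X)$. This number is
$\dim X+1$ for a full flag variety and $\min(k,n-k)+1$ for the Grassmannian of $k$-planes in $n$-space.

More is known for full flag varieties. After the work of Riche, Soergel and Williamson \cite{RSW},
Achar and Riche \cite{AR1,AR2,AR3} constructed a graded version of $\P(G/B,\F_l)$ for all $l$ which are
good for $G$, and proved that it is standard Koszul exactly when the parity assumption holds.
Their construction uses a Weyl group equivariant logarithm of monodromy.
Bezrukavnikov and Riche \cite{BR} described $\P(G/B,k)$ over any field in terms of the monodromy
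itself, and pointed out that in bad characteristic this description carries no visible grading.

We remove the condition on $l$ altogether, for every $P$.

\begin{introthm}\label{MainThm}
Let $X$ be any partial flag variety and $l$ any prime. The following are equivalent:
\begin{enumerate}
\item The perverse sheaves $\F_l\otimes^L\IC_w^{\Z_l}$ are all simple.
\item The complexes $\IC_w^{\Z_l}$ are all parity.
\item There is an equivalence
$$\P(X,\F_l)\cong\rmod A,$$
where $A$ is a basic Koszul algebra with the same Hilbert series as the basic Koszul algebra
of $\P(X,\Q_l)$.
\end{enumerate}
In this case $\P(X,k)\cong\rmod(k\otimes A)$ for every field $k$ of characteristic $l$.
\end{introthm}

The substance of the theorem is the implication from (2) to (3). Here is a family of spaces
to which it always applies:

\begin{introcor}\label{MainCor}
Let $X$ be minuscule, that is a Grassmannian, a spinor variety, an even dimensional quadric,
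the Cayley plane or the Freudenthal variety. Then the $\IC_w^{\Z_l}$ are parity for every prime $l$,
and $\P(X,k)$ is the module category of a Koszul algebra for every field $k$ of characteristic $l$.
\end{introcor}

If $l$ is good for $G$, one could also approach Theorem \ref{MainThm} by passing to a quotient of
the graded algebra of \cite{AR2}. The main novelty thus lies in the bad primes.
The parity statement in Corollary \ref{MainCor} is due to Baine \cite{Ba} for good $l$.
Bowman, De Visscher, Hazi and Norton \cite{BDHN} proved Koszulity of the diagrammatic antispherical
categories of Hermitian symmetric pairs. Those are graded by definition, whereas for perverse sheaves
the difficulty is to find a grading at all.

\subsection*{Outline}

We introduce the notion of a prime which is \emph{good for $X$} (Definition \ref{defGood}).
It is weaker than being good for $G$. For instance every prime is good for a minuscule variety.
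The proof then has two independent halves.

In the first half we construct a grading whenever $l$ is good for $X$, without any parity assumption
(Theorem \ref{thmGrading}). Starting from \cite{BR}, we deform the endomorphism algebra of a projective
generator over a formal torus over $\Z_l$. The deformation is an algebra of matrices whose entries
have poles along an arrangement of subtori. We choose coordinates in which this arrangement is
linear. These coordinates need not be equivariant in any sense. Still, the algebra turns out to be
homogeneous in them, because this can be checked in characteristic zero and one subtorus at a time.
The matrices are a multiplicative variant of the localization used by Libedinsky and Williamson
\cite{LW}, and reduction to codimension one is a technique familiar from \cite{AJS}.

In the second half we show that parity forces $l$ to be good for $X$ (Theorem \ref{thmBad}).
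Otherwise we reduce an intersection complex with monodromy of order $l$ modulo $l$.
Parity then produces a module in category $\mathcal O$ whose character contradicts the theory of
special Weyl group representations.

Given both halves, Koszulity is transported from characteristic zero in the manner of \cite{We}.

\section{Perverse sheaves on partial flag varieties}

\subsection{Notation}
Put $\K=\Q_l$, $\O=\Z_l$ and $\F=\F_l$. Sheaves are taken in the classical topology and
extension of scalars of sheaves is derived. Koszul algebras are graded in non-negative degrees.

Fix a maximal torus $T\subset B$. Let $W$ be the Weyl group, $w_0$ its longest element and $I$ the set of simple
reflections belonging to $P$. Let $\IW$ be the set of shortest representatives of $W_I\backslash W$.
We write $\Psi$ for the system of \emph{coroots}, $\alpha_s\in\Psi$ for the simple coroots,
$\Psi_I$ for the subsystem belonging to $I$, and $Q=\Z\Psi$.

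We give the cell $Bw_0x^{-1}B/B$ the label $x$, so that the open cell has label $1$.
The cells of $X$ are then labelled by $\IW$: under $\pi:G/B\to X$, the preimage of the cell $w$
is the union of the cells $uw$ with $u\in W_I$. On both spaces $\Delta_w,\nabla_w,\IC_w$ denote the standard,
costandard and intersection cohomology objects, and over a field $P_w$ is the projective cover of $\IC_w$.
A superscript indicates the coefficients.

A complex is even (odd) if its stalks and costalks have free cohomology concentrated in even (odd) degrees.
It is parity if it is the sum of an even and an odd complex.

\begin{facts}\label{facts}
\begin{enumerate}
\item For any field $k$, the category $\P(X,k)$ is a highest weight category with $[\Delta_w]=[\nabla_w]$ and
$(P_w:\Delta_x)=[\Delta_x:\IC_w]$. This number vanishes unless $x\leq w$. Its $\Ext$-groups agree with those
in the constructible derived category.
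\item The functor $\pi^\dagger=\pi^*[\dim P/B]$ identifies $\P(X,k)$ with the Serre subcategory of $\P(G/B,k)$
generated by the $\IC_w$ with $w\in\IW$. We have $[\pi^\dagger\nabla_w]=\sum_{u\in W_I}\sgn(u)[\nabla_{uw}]$.
\item The complex $\F\otimes\IC_w^\O$ is perverse and $\K\otimes\IC_w^\O=\IC_w^\K$.
\item If $\mathcal E,\mathcal E'$ are parity over $\O$, then $\Hom(\mathcal E,\mathcal E'[i])$ is free and commutes
with extension of scalars.
\end{enumerate}
\end{facts}
\begin{proof}
See \cite[3.2, 3.3]{BGS}, \cite[4.2.5, 4.2.6]{BBD}, \cite{Ju} and \cite[2.6]{JMW} respectively.
In (2) the image is closed under extensions because $H^1(P/B,k)=0$, and the formula follows by comparing stalks.
\end{proof}

\subsection{Parity and multiplicities}
We identify the Grothendieck groups over $\F$ and $\K$ by matching standard objects.
A class is determined by the Euler characteristics of its stalks, hence
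$$[\IC_w^\K]=[\F\otimes\IC_w^\O]\in[\IC_w^\F]+\sum_{x>w}\mathbb N\,[\IC_x^\F].$$
It follows that
\begin{equation}\label{eqMult}
[\Delta_x^\F:\IC_w^\F]\geq[\Delta_x^\K:\IC_w^\K],
\end{equation}
and that equality for all $x,w$ is equivalent to condition (1) of Theorem \ref{MainThm}.
The next proof is close in spirit to arguments of Williamson \cite{Wi}.

\begin{prop}\label{propParity}
Conditions (1) and (2) of Theorem \ref{MainThm} are equivalent.
\end{prop}
\begin{proof}
If $\IC_w^\O$ is parity, its reduction satisfies the stalk and costalk conditions which characterize $\IC_w^\F$.

Now assume (1). We use induction on the dimension of the cell $w$, the case of a point being clear.
Choose a minimal parabolic $P'\supsetneq B$ and a cell $y$ of dimension one less, such that the cell $w$ is open in
the union of the $P'$-translates of $y$. Let $\mathcal E$ be the convolution of $\O_{P'/B}[1]$ with $\IC_y^\O$.
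It is parity by \cite[4.1]{JMW}. The multiplication rule for the Kazhdan--Lusztig basis gives
$$\K\otimes\mathcal E\cong\IC_w^\K\oplus\bigoplus_x(\IC_x^\K)^{m_x},$$
where $x$ runs through cells of smaller dimension. As $\mathcal E$ has free stalks and costalks,
$\F\otimes\mathcal E$ is perverse too. By (1) its composition factors are $\IC_w^\F$ and those of
$M=\bigoplus_x(\IC_x^\F)^{m_x}$.

By induction and \ref{facts}(4), both $\Hom(\IC_x^\F,\F\otimes\mathcal E)$ and $\Hom(\F\otimes\mathcal E,\IC_x^\F)$ have
dimension $m_x$. So $M$ is a subobject of $\F\otimes\mathcal E$, and also a quotient with kernel $\IC_w^\F$.
Thus $\F\otimes\mathcal E=M\oplus\IC_w^\F$, and $\F\otimes\IC_w^\O=\IC_w^\F$ is even or odd.
Torsion in a stalk or costalk of $\IC_w^\O$ would show up in two consecutive degrees after reduction.
Hence $\IC_w^\O$ is parity.
\end{proof}

When these conditions hold, we say as in \cite{We} that $X$ satisfies $\IC^\O$-parity.

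\subsection{Good primes}
\begin{defi}\label{defGood}
The prime $l$ is \emph{good for $X$} if any family of coroots whose images in $Q/\Z\Psi_I$ are linearly
independent over $\Q$ also has linearly independent images in $\F\otimes(Q/\Z\Psi_I)$.
\end{defi}
This only depends on the pair $(\Psi,\Psi_I)$. For $X=G/B$ it is the usual notion of a good prime for $G$.

\begin{ex}\label{exMax}
Let $G$ be simple and $P$ maximal. Let $m$ be the coefficient of the omitted simple coroot in the highest coroot.
The nonzero images of coroots in $Q/\Z\Psi_I=\Z$ are $\pm1,\ldots,\pm m$. So $l$ is good for $X$ if and only if $l>m$.
The minuscule varieties are those with $m=1$.
\end{ex}

\section{Projectives and their deformations}
In this section $l$ is arbitrary.

\subsection{Bott--Samelson bimodules}
Let $\Pi\supset Q$ be the weight lattice of $\Psi$ and put
$$\Lambda=\{(\lambda,\mu)\in\Pi\times\Pi\mid\lambda-\mu\in Q\},$$
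with $W$ acting on the first factor. We regard $Q$ as the sublattice $Q\times0$. Then $\Lambda/Q$ is torsion free,
and the first projection $\Lambda\to\Pi$ is onto with kernel $\Lambda^W$. In particular
$$N=\Lambda/\Z\Psi_I$$
is a lattice which contains $Q/\Z\Psi_I$ as a direct summand.

Put $S_0=\Z[\Lambda]$. Let $S$ and $R$ be the completions of $\O[\Lambda]$ and $\O[N]$ at their augmentation ideals.
They are power series rings over $\O$, and $R$ is a quotient of $S$. The element
$$\delta=\prod_{\alpha\in\Psi\setminus\Psi_I}(1-e^\alpha)$$
is $W_I$-invariant and has nonzero image in $R$.

We shall use the following remark several times. Let $t$ be the reflection in $\alpha\in\Psi$ and choose
$\varpi\in\Lambda$ with $t\varpi=\varpi-\alpha$. Let $C\supset S_0$ be a domain to which the involution $t$ extends, such that
$1-e^\alpha$ divides $f-tf$ for all $f\in C$. Then
\begin{equation}\label{eqBasis}
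C=C^t\oplus C^te^\varpi .
\end{equation}
Indeed the coefficient of $e^\varpi$ in $f$ is $(f-tf)/(e^\varpi-e^{t\varpi})$.

For a word $\us=(s_1,\ldots,s_n)$ in the simple reflections, of length $|\us|=n$, let
$$\B(\us)=S_0\otimes_{S_0^{s_1}}S_0\otimes\cdots\otimes_{S_0^{s_n}}S_0 .$$
This bimodule is free of rank $2^n$ as a left module. Let $\B$ be the direct sum of the $\B(\us)$ over all reduced words.
For a commutative $S_0$-algebra $C$ we write $C\B=C\otimes_{S_0}\B$ and
$$E(C)=\End_{(C,S_0)\text{-bimod}}(C\B).$$
Let $1_\us\in E(C)$ be the projection to $C\B(\us)$. Let $\varepsilon$ be the sum of the $1_\us$ over the words whose
first letter lies in $I$, and put
$$\overline E(C)=E(C)/(\varepsilon).$$
We view $\O$ and all coefficient fields as $S_0$-algebras through the augmentation.

A subexpression of $\us$ is a sequence $\sigma=(x_0,\ldots,x_n)$ in $W$ with $x_0=1$ and
$x_j\in\{x_{j-1},x_{j-1}s_j\}$. Its endpoint is $x(\sigma)=x_n$.
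It is called antispherical if $x_{j-1}\alpha_{s_j}\notin\Psi_I$ for all $j$.
Recall Deodhar's lemma: for $w\in\IW$ and a simple reflection $s$, either $w\alpha_s\notin\Psi_I$ and $ws\in\IW$, or else
$w\alpha_s=\alpha_t$ and $ws=tw$ for some $t\in I$. So antispherical subexpressions stay inside $\IW$.

Let $r_x(\us)$ be the number of subexpressions with endpoint $x$, and $n_x(\us)$ the number of antispherical ones.
We write $r_x$ and $n_x$ for their sums over all reduced words.
Expanding $1\otimes(1+s_1)\cdots(1+s_n)$ in $\sgn\otimes_{\Z W_I}\Z W$ in two ways gives
\begin{equation}\label{eqCount}
n_w(\us)=\sum_{u\in W_I}\sgn(u)\,r_{uw}(\us)\qquad(w\in\IW).
\end{equation}

\subsection{Perverse sheaves as modules}
\begin{thm}[Bezrukavnikov--Riche]\label{thmBR}
Let $k$ be any field. There is a projective generator $\bigoplus_\us P(\us)$ of $\P(G/B,k)$ with endomorphism algebra
$E(k)$, such that $1_\us$ projects to $P(\us)$ and $(P(\us):\Delta_x)=r_x(\us)$.
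\end{thm}
\begin{proof}
We only have to match conventions. Take $G$ adjoint, so that $\Pi$ is the cocharacter lattice.
By \cite[Proposition 11.2 and \S11.5]{BR} there is a fully faithful functor from tilting objects of $\P(G/B,k)$ to
$k[\Pi]$-modules, which sends the Bott--Samelson tilting object of the word $(s_n,\ldots,s_1)$ to
$$k[\Pi]\otimes_{k[\Pi]^{s_n}}\cdots\otimes_{k[\Pi]^{s_2}}k[\Pi]\otimes_{k[\Pi]^{s_1}}k .$$
By \eqref{eqBasis} the natural map from $k\B(\us)$ to this module is bijective.
The costandard object of $Bx^{-1}B/B$ occurs $r_x(\us)$ times in this tilting object.

The Radon transform \cite{BBM,AR1} is a derived autoequivalence which takes the costandard object of $ByB/B$ to the standard
object of $Byw_0B/B$, and hence tilting objects to projectives. Apply it, followed by the diagram automorphism $-w_0$ of $G$.
This moves the cell $Bx^{-1}B/B$ to the cell with label $x$. Finally, if $\us$ is a reduced word for $x$, the multiplicities
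show that $P_x$ is a summand of $P(\us)$.
\end{proof}

\begin{prop}\label{propMorita}
For any field $k$ we have $\P(X,k)\cong\rmod\overline E(k)$. The projective object $\overline P(\us)$ corresponding to
$1_\us\overline E(k)$ satisfies $(\overline P(\us):\Delta_w)=n_w(\us)$. Moreover
$$\dim E(k)=\sum_{x\in W}r_x^2\quad\text{and}\quad\dim\overline E(k)=\sum_{w\in\IW}n_w^2 .$$
\end{prop}
\begin{proof}
By \ref{facts}(2) and \eqref{eqCount} the space $\Hom(P(\us),\pi^\dagger\nabla_w)$ has dimension $n_w(\us)$.
This is zero if $\us$ starts in $I$. So $\varepsilon$ annihilates the simple modules labelled by $\IW$.
It annihilates no other simple module, since any $x\notin\IW$ has a reduced word starting in $I$.
This proves the first two claims. In either category, a projective object with standard multiplicities $a_x$ has
an endomorphism algebra of dimension $\sum a_x^2$, because $[\Delta_x]=[\nabla_x]$.
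\end{proof}

\subsection{Antispherical matrices}
For an $S_0$-algebra $C$ and $x\in W$, let $C_x$ be the bimodule $C$ on which $f\in S_0$ acts from the right by $x(f)$.
We have a map of bimodules
\begin{equation}\label{eqLoc}
C\B(\us)\to\bigoplus_\sigma C_{x(\sigma)},\qquad
c\otimes f_1\otimes\cdots\otimes f_n\mapsto\big(c\,x_1(f_1)\cdots x_n(f_n)\big)_\sigma ,
\end{equation}
where $\sigma$ runs through all subexpressions. Suppose that $C\supset S_0$ is a domain.
Using the basis \eqref{eqBasis} one finds
\begin{equation}\label{eqStep}
C_x\otimes_{S_0}\B(s)\cong\{(a,b)\in C_x\oplus C_{xs}\mid a\equiv b \bmod (1-e^{x\alpha_s})\}.
\end{equation}
By induction \eqref{eqLoc} becomes an isomorphism over the fraction field of $C$.
So an element $\phi\in E(C)$ is a matrix $(\phi_{\tau\sigma})$ over this field, indexed by subexpressions of reduced words.
A matrix belongs to $E(C)$ if and only if it preserves $C\B$ and $\phi_{\tau\sigma}=0$ whenever $x(\tau)\neq x(\sigma)$.

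\begin{lem}\label{lemBaseChange}
For every commutative $S$-algebra $C$ we have $E(C)=C\otimes_SE(S)$, and hence $\overline E(C)=C\otimes_S\overline E(S)$.
\end{lem}
\begin{proof}
Taking commutators with the right action of a basis of $\Lambda$ defines a map $d$ between free $S$-modules of finite rank,
such that $E(C)=\ker(C\otimes d)$. Over the fraction field of $S$ this kernel has dimension $\sum r_x^2$, as we just saw.
Over the residue field $\F$ it has the same dimension by \ref{propMorita}. Since $S$ is a local domain, $d$ is given in suitable
bases by a diagonal matrix with entries $0$ and $1$.
\end{proof}

\begin{lem}\label{lemSplit}
Let $C=S[\delta^{-1}]$. In the coordinates \eqref{eqLoc} we have
$$C\B(\us)=M\oplus\bigoplus_{\sigma\ \mathrm{antispherical}}C_{x(\sigma)},$$
where $M$ is a subbimodule supported on the remaining coordinates. Any composition of bimodule maps $C_w\to M\to C_w$ is
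multiplication by an element of $\ker(C\to R[\delta^{-1}])$.
\end{lem}
\begin{proof}
We construct the decomposition by induction on $|\us|$, in such a way that $M$ is a direct sum of bimodules
$C\otimes_{C^t}M'$ with $t\in I$ and $M'$ a $(C^t,S_0)$-bimodule. Such summands keep their form under $-\otimes_{S_0}\B(s)$.
Consider a summand $C_w$ with $w\in\IW$. If $w\alpha_s\notin\Psi_I$, then \eqref{eqStep} is all of $C_w\oplus C_{ws}$.
Otherwise $ws=tw$ with $t\in I$, and by \eqref{eqBasis} the map $c\otimes c'\mapsto(cc',c\,t(c'))$ identifies
$C\otimes_{C^t}C_w$ with \eqref{eqStep}. This completes the induction.

By adjunction any map $C\otimes_{C^t}M'\to C_w$ factors through the multiplication $C\otimes_{C^t}C_w\to C_w$.
In \eqref{eqStep} the multiplication is $(a,b)\mapsto a$. A bimodule map $C_w\to C\otimes_{C^t}C_w$ sends $1$ to a pair $(a,0)$,
because $w\neq tw$. Then $a$ is divisible by $1-e^{\alpha_t}$, which vanishes in $R$.
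\end{proof}

Let $\M(C)=\prod_{w\in\IW}\mathrm{Mat}_{n_w}(C)$. For $\phi\in E(S)$ and antispherical $\sigma,\tau$, the entry $\phi_{\tau\sigma}$
lies in $S[\delta^{-1}]$ by \ref{lemSplit}. Keep only these entries and map them to $R[\delta^{-1}]$.
By the second assertion of \ref{lemSplit} this is multiplicative. It kills $\varepsilon$, since a word starting in $I$ has no
antispherical subexpression. We obtain a map of $R$-algebras
$$\rho:\overline E(R)\to\M(R[\delta^{-1}]).$$

\begin{prop}\label{propLattice}
The map $\rho$ is injective. Its image $H$ has an $R$-basis which is also an $R[\delta^{-1}]$-basis of $\M(R[\delta^{-1}])$.
\end{prop}
\begin{proof}
By \ref{lemSplit} every matrix unit of $\M$ comes from $E(S[\delta^{-1}])=E(S)[\delta^{-1}]$. So $H$ spans
$\M(R[\delta^{-1}])$, which is free of rank $\sum n_w^2$. By \ref{propMorita}, \ref{lemBaseChange} and Nakayama's lemma,
$\overline E(R)$ is generated over $R$ by $\sum n_w^2$ elements. Their images must be a basis.
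\end{proof}

\section{Gradings from monodromy}
Let $\m\subset R$ be the augmentation ideal. Then $\m/\m^2=\O\otimes N$, with $e^\nu-1$ corresponding to $\nu$.
By coordinates we mean lifts $z=(z_1,\ldots,z_r)$ to $\m$ of a fixed basis of $N$. They identify $R$ with $\O[[z]]$,
and each $\nu\in N$ defines a linear form $\nu(z)$.

\subsection{Straightening the subtori}
Let $\mathcal A\subset N$ contain one primitive vector from each line spanned by the image of some
$\alpha\in\Psi\setminus\Psi_I$. A derivation of $\O[z]$ is said to have degree $d$ if it sends each $z_i$ to $\O[z]_d$.
Let $\mathrm{Der}_d$ be the module of such derivations and consider
$$\Theta_d:\mathrm{Der}_d\to\bigoplus_{\nu\in\mathcal A}\big(\O[z]/\nu(z)\big)_d,\qquad\xi\mapsto\big(\xi(\nu(z))\big)_\nu .$$

\begin{lem}\label{lemTorsionFree}
If $l$ is good for $X$, the cokernel of $\Theta_d$ is torsion free.
\end{lem}
\begin{proof}
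Source and target are free over $\O$. So we must show that $\ker(k\otimes\Theta_d)$ has the same dimension for $k=\F$ and $k=\K$.
This kernel is the degree $d$ part of the module of logarithmic derivations of the hyperplane arrangement $\mathcal A_k$
defined by $\mathcal A$ over $k$.

Up to a factor without hyperplanes, $\mathcal A_\K$ is the restriction of a Weyl arrangement to one of its flats.
Barakat and Cuntz \cite[\S5]{BC} proved, partly by computer, that all such restrictions are inductively free.
This means that they are built from empty arrangements by repeated use of Terao's addition theorem \cite[4.50, 4.53]{OT}.
That theorem holds over any field, and the recursion, including the exponents it produces, only refers to the
lattice of flats. As $l$ is good for $X$, the same subsets of $\mathcal A$ are linearly independent over $\F$ and over $\K$.
So both modules of logarithmic derivations are free, with generators in the same degrees.
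\end{proof}

\begin{prop}\label{propLinear}
If $l$ is good for $X$, there are coordinates $z$ such that $(1-e^\alpha)R=\alpha(z)R$ for all $\alpha\in\Psi\setminus\Psi_I$.
\end{prop}
\begin{proof}
The image of each such $\alpha$ is $m\nu$ with $\nu\in\mathcal A$ and $m$ prime to $l$. So it suffices to treat the ideals
$J_\nu=(1-e^\nu)R$ for $\nu\in\mathcal A$. Suppose that for some $d\geq2$ we have coordinates $z$ and generators $g_\nu$ of $J_\nu$ with
$$g_\nu\equiv\nu(z)+c_\nu(z)\bmod\m^{d+1},\qquad c_\nu\in\O[z]_d .$$
For $d=2$ any coordinates will do.

Let $q=l+1$. The automorphism $\mathrm{Fr}:e^\nu\mapsto e^{q\nu}$ of $R$ acts by $q$ on $\m/\m^2$ and preserves each $J_\nu$.
Hence $\mathrm{Fr}(g_\nu)=v_\nu g_\nu$, where $v_\nu$ has constant term $q$.
Let $\eta\in\mathrm{Der}_d$ send $z_i$ to the degree $d$ part of $\mathrm{Fr}(z_i)$. Comparing terms of degree $d$ gives
$$\eta(\nu(z))+q^dc_\nu\equiv q\,c_\nu\bmod\nu(z).$$
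So $q^d-q$ kills the class of $(c_\nu)_\nu$ in the cokernel of $\Theta_d$. By \ref{lemTorsionFree} this class is zero.
Write $c_\nu=\xi(\nu(z))+b_\nu\nu(z)$ with $\xi\in\mathrm{Der}_d$ and $b_\nu\in\O[z]_{d-1}$. Put
$$z_i'=z_i+\xi(z_i)\quad\text{and}\quad g_\nu'=(1-b_\nu)g_\nu .$$
Then $g'_\nu\equiv\nu(z')\bmod\m^{d+1}$, and we can continue with $d+1$. The coordinates and the products of the units $1-b_\nu$
converge $\m$-adically.
\end{proof}

\subsection{Logarithmic derivations}
Put $V=\K\otimes\Lambda$. Let $\wh S$ and $\wh R$ be the completed symmetric algebras of $V$ and $\K\otimes N$.
We embed $S\subset\wh S$ and $R\subset\wh R$ by $e^\lambda\mapsto\exp(\lambda)$. Then $\wh R=\K[[z]]$ for any coordinates $z$ of $R$,
and $1-e^\alpha$ generates the same ideal as $\alpha$. Let
$$\wh H=\wh R\cdot H\subset\M(\wh R[\delta^{-1}]).$$
By \ref{lemBaseChange} it is the image of $E(\wh S)$ under the map, again called $\rho$, which keeps the antispherical entries and
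maps them to $\wh R[\delta^{-1}]$.
A continuous $\K$-linear derivation of $\wh S$ or $\wh R$ is called logarithmic if it preserves the ideal $(\alpha)$ for each $\alpha\in\Psi$.
Derivations act on vectors and matrices entry by entry.

\begin{lem}\label{lemLogS}
Logarithmic derivations of $\wh S$ preserve $E(\wh S)$.
\end{lem}
\begin{proof}
By \eqref{eqBasis} we have $\wh S\B(\us)=\wh S\otimes_{\wh S^{s_1}}\cdots\otimes_{\wh S^{s_n}}\wh S$.
In the coordinates \eqref{eqLoc} this is the $\wh S$-span of the vectors $(x_1(f_1)\cdots x_n(f_n))_\sigma$ with $f_j\in\wh S$.
By the Leibniz rule a $W$-invariant derivation preserves this span. In characteristic zero the logarithmic derivations of a
reflection arrangement are generated, as a module, by the invariant ones \cite{Sa}, \cite[\S6.3]{OT}.
By flatness this persists after completion. So every logarithmic $\xi$ preserves $\wh S\B$.
For $\phi\in E(\wh S)$ the matrix $\xi(\phi)=\xi\circ\phi-\phi\circ\xi$ therefore preserves $\wh S\B$.
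It has zero entries wherever $\phi$ does.
\end{proof}

We do not try to lift a logarithmic derivation of $\wh R$ to one of $\wh S$. It is enough to do so near the generic point
of each hyperplane.

\begin{prop}\label{propLogR}
Logarithmic derivations of $\wh R$ preserve $\wh H$.
\end{prop}
\begin{proof}
Let $\theta$ be logarithmic and $h\in\wh H$. In the basis of \ref{propLattice}, the coefficients of $\theta(h)$ lie in $\wh R[\delta^{-1}]$.
The ring $\wh R$ is factorial. So it suffices to find, for each $\alpha\in\Psi\setminus\Psi_I$, an element $g\in\wh R$ prime to
$\alpha$ with $g\,\theta(h)\in\wh H$.

Let $V'=\K\Psi_I+\K\alpha\subset V$. Choose $c\in\wh S$ such that $\theta(\alpha)=c\alpha$ holds in $\wh R$.
Define a derivation $\xi$ of $\wh S$ as follows. On $V'$ put $\xi(v)=cv$. For $v$ in a basis of a complement of $V'$,
let $\xi(v)$ be any lift of $\theta(v)$. Then $\xi$ preserves the kernel of $\wh S\to\wh R$ and induces $\theta$. Put
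$$g=\prod_{\beta\in\Psi\setminus V'}\beta .$$
The derivation $g\xi$ is logarithmic, and the image of $g$ in $\wh R$ is prime to $\alpha$.
Write $h=\rho(\phi)$ with $\phi\in E(\wh S)$. Then $g\,\theta(h)=\rho(g\xi(\phi))$ lies in $\wh H$ by \ref{lemLogS}.
\end{proof}

\subsection{The grading}
Taking logarithms of the right action identifies $\K\B(\us)$ with the usual Bott--Samelson module over $\mathrm{Sym}(V)$.
Grade it with $V$ in degree $2$ and with its generator in degree $-|\us|$. We call the resulting gradings on $E(\K)$ and
$\overline E(\K)$ Soergel's gradings.

\begin{thm}\label{thmGrading}
Suppose that $l$ is good for $X$. Then $\wt A=\overline E(\O)$ is free of finite rank over $\O$, and
$$\P(X,k)\cong\rmod(k\otimes\wt A)$$
for every field $k$ over $\O$. It has a grading with the $1_\us$ in degree zero, such that $\K\otimes\wt A$ is isomorphic to
$\overline E(\K)$ with Soergel's grading, by a graded isomorphism fixing the $1_\us$.
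\end{thm}
\begin{proof}
We have $\wt A=H/\m H$. So the first assertions follow from \ref{propMorita}, \ref{lemBaseChange} and \ref{propLattice}.

Choose coordinates $z$ as in \ref{propLinear}. Up to a unit of $R$, the element $\delta$ is a homogeneous polynomial $\delta_0$
in $z$, which is nonzero modulo $l$. Thus elements of $R[\delta^{-1}]$ and $\wh R[\delta^{-1}]$ have homogeneous components
with respect to $z$. Gauss' lemma, applied in each degree, gives $\wh R\cap R[\delta^{-1}]=R$. By \ref{propLattice} it follows that
\begin{equation}\label{eqCap}
H=\wh H\cap\M(R[\delta^{-1}]).
\end{equation}

Choose $a$ such that $\wh H$ lies in $L=\delta_0^{-a}\M(\wh R)$. The Euler derivation $\sum z_i\partial/\partial z_i$ is logarithmic
by our choice of $z$, so it preserves $\wh H$ by \ref{propLogR}. Its eigenspaces on $L/\m^jL$ are the graded pieces.
Hence the homogeneous components of any $h\in\wh H$ lie in $\bigcap_j(\wh H+\m^jL)=\wh H$.
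By \eqref{eqCap}, $H$ is closed under taking homogeneous components as well, and so is $\m H$.
By the Artin--Rees lemma $\m H$ contains all elements of $H$ of sufficiently high order.
Therefore $H/\m H$ is the direct sum of the images of the spaces of homogeneous matrices.
We normalize this grading by giving a matrix in $1_\ut H1_\us$ with entries of degree $d$ the degree $2d+|\us|-|\ut|$.

It remains to compare with Soergel's grading. By flat base change $E(\wh S)$ is spanned by homogeneous maps between the
Bott--Samelson bimodules over $\mathrm{Sym}(V)$. Their matrix entries are homogeneous in linear coordinates on $V$.
So $\wh H$ is also homogeneous with respect to a basis of $\K\otimes N$, and with the same normalization
this induces Soergel's grading on $\wh H/\m\wh H=\overline E(\K)$.
Now filter $\wh H$ by the order of vanishing of matrix entries at the origin. This filtration does not depend on coordinates.
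Either grading identifies $\wh H/\m\wh H$ with the associated graded algebra of the induced filtration.
\end{proof}

\section{Bad primes}

\subsection{Passage to Levi subgroups}
A subsystem of $\Psi$ is called parabolic if it is the intersection of $\Psi$ with a linear subspace.

\begin{lem}\label{lemLevi}
Suppose that $X$ satisfies $\IC^\O$-parity and let $\Psi'\subset\Psi$ be parabolic. Then there is a partial flag variety $Y$
satisfying $\IC^\O$-parity whose pair of coroot systems is isomorphic to $(\Psi',\Psi'\cap\Psi_I)$.
\end{lem}
\begin{proof}
Choose $w\in W$ such that $w\Psi'=\Psi_J$ is standard, and such that $w$ is shortest in $W_Jw$.
Let $P_J$ be the corresponding parabolic subgroup and $L\supset T$ its Levi factor. Then $L\cap wPw^{-1}$ contains $L\cap B$.
Put $Y=L/(L\cap wPw^{-1})$. The orbit $P_JwP/P$ is a bundle of affine spaces over $Y$, and its $B$-orbits are the preimages
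of the cells of $Y$. Since it is locally closed in $X$, the $\IC$-sheaves of these $B$-orbits restrict on it to
shifted pullbacks of the $\IC$-sheaves of $Y$.
\end{proof}

\begin{lem}\label{lemBCF}
Let $l=2$ and let $\Psi$ be of type $B_n$, $C_n$ or $F_4$. If $X$ satisfies $\IC^\O$-parity, then it is minuscule or a point.
\end{lem}
\begin{proof}
Let $\Psi'$ be a parabolic subsystem of type $B_2$. We claim that $\Psi_I$ contains a short element of $\Psi'$.
Otherwise the variety $Y$ of \ref{lemLevi} is the three dimensional quadric, or the full flag variety which fibres over it.
The Schubert surface in the quadric is a quadratic cone. Its link is $\mathbb{RP}^3$, so its $\IC$-sheaf has $2$-torsion in
a costalk. This contradicts \ref{lemLevi}.

Assume that $X$ is not a point. Let $\lambda\neq0$ be the sum of the fundamental weights outside $I$,
so that $\Psi_I=\Psi\cap\ker\lambda$. In type $C_n$ the short elements are $\pm\epsilon_i\pm\epsilon_j$, and the claim says that
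all $|\lambda(\epsilon_i)|$ coincide. In type $B_n$ they are $\pm\epsilon_i$, and it says that only one $\lambda(\epsilon_i)$ is nonzero.
In both cases $\lambda$ takes a single positive value on $\Psi$, so $X$ is minuscule.

In type $F_4$ the short elements form, up to sign, three orthogonal bases. Any two vectors from the same basis span a
parabolic subsystem of type $B_2$. So $\lambda$ is proportional to a vector from each of the three bases, which is impossible.
\end{proof}

\subsection{Monodromy of order $l$}
For a reflection subgroup $W'\subset W$ put
$$c(W')=\sum_{u\in W'}\sgn(u)[\Delta_u],$$
a class in the Grothendieck group of perverse sheaves on $G/B$.

\begin{lem}\label{lemEffective}
Let $\chi:Q\to\Z/l$ be a homomorphism vanishing on $\Psi_I$, and let $W'$ be the Weyl group of $\Psi\cap\ker\chi$.
If $X$ satisfies $\IC^\O$-parity, then $c(W')$ is the class of an object of $\P(G/B,\K)$.
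\end{lem}
\begin{proof}
Take $G$ simply connected, so that $\pi_1(T)=Q$, and let $U$ be the unipotent radical of $B$.
The preimage in $G/U$ of the open cell is the product of $T$ with an affine space. Let $j$ be its inclusion.
The character $\chi$ defines on it a local system $\mathcal L$ of rank one over $\O'=\O[\sqrt[l]{1}]$, which we place in perverse degree.
The residue field of $\O'$ is $\F$, and $\F\otimes_{\O'}\mathcal L$ is constant.

After inverting $l$, the stalks of $j_{!*}\mathcal L$ are known. They vanish over the cells with label outside $W'$.
Over the cells with label in $W'$ they are one dimensional, and they all lie in degrees of the same parity.
This is the case of the longest element in \cite[Theorem 1.24]{Lu}; see also \cite[\S6]{LY}, and \cite[6.1]{BBD} for the passage
to the complex numbers.

The perverse sheaf $j_{!*}\mathcal L$ is torsion free and a quotient of $j_!\mathcal L$. So its reduction to $\F$ is perverse and
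a quotient of the shifted pullback of $\Delta_1^\F$. By \cite[4.2.6]{BBD} it is the shifted pullback of some
$\mathcal F\in\P(G/B,\F)$. Euler characteristics of stalks give $[\mathcal F]=c(W')$.

Since $W_I\subset W'$, this class lies in the span of the $[\pi^\dagger\nabla_w]$. So all composition factors of $\mathcal F$ come from $X$.
By parity each of them has the same class as its counterpart over $\K$.
\end{proof}

Let $p(W')$ be the product of the positive roots whose reflections lie in $W'$, a polynomial on $\mathrm{Lie}\,T$.
By a theorem of Macdonald \cite{Ma} its $W$-translates span an irreducible representation $j(W')$.
It occurs once in the polynomials of this degree, and not in lower degrees.

\begin{lem}\label{lemSpecial}
If $c(W')$ is the class of an object of $\P(G/B,\K)$, then $j(W')$ is special in the sense of Lusztig.
\end{lem}
\begin{proof}
Write $[\IC_x^\K]=\sum_ya_{xy}[\Delta_y]$ and let $\varrho$ be half the sum of the positive roots.
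By the Kazhdan--Lusztig character formula, $f_x=\sum_ya_{xy}e^{y\varrho}$ is the product of the Weyl denominator and the character of
the simple module of highest weight $x\varrho-\varrho$. Let $p_x$ be the lowest nonzero homogeneous term of the Taylor series of $f_x$.
By Joseph \cite[\S5]{Jo} it is a multiple of a Goldie rank polynomial and generates an irreducible representation of $W$.
By Barbasch and Vogan \cite{BV} this representation is special.

On the open dominant chamber the character converges, so $f_x>0$ and hence $p_x\geq0$ there.
Consequently lowest terms cannot cancel in a sum of functions $f_x$. By assumption $\sum_{u\in W'}\sgn(u)e^{u\varrho}$ is such a sum.
As in the proof of Weyl's dimension formula, its lowest term is a nonzero multiple of $p(W')$, because $\varrho$ is regular.
So $j(W')$ is contained in a sum of special representations.
\end{proof}

\begin{thm}\label{thmBad}
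If $X$ satisfies $\IC^\O$-parity, then $l$ is good for $X$.
\end{thm}
\begin{proof}
Take a counterexample with $\Psi$ of minimal rank. A prime which is good for two varieties is good for their product.
So $\Psi$ is irreducible by \ref{lemLevi}. Choose coroots $\beta_1,\ldots,\beta_m$ whose images in $Q/\Z\Psi_I$ are independent over $\Q$ but
not modulo $l$. Put $\Gamma=\Z\Psi_I+\sum\Z\beta_i$ and $\Psi'=\Psi\cap\Q\Gamma$.
As $\Psi'$ is parabolic, $\Z\Psi'$ is a direct summand of $Q$. Hence the $\beta_i$ are already dependent in $\F\otimes(\Z\Psi'/\Z\Psi_I)$.
Minimality and \ref{lemLevi} give $\Psi'=\Psi$. Thus $\Gamma$ has finite index in $Q$, and this index is divisible by $l$.

Choose a surjection $\chi:Q\to\Z/l$ which kills $\Gamma$. Then $\Psi\cap\ker\chi$ has full rank and contains $\Psi_I$.
It is the root system of the centralizer of an element of order $l$ in the adjoint group with root system $\Psi$.
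By Borel--de Siebenthal theory it is obtained, up to conjugacy, by deleting a node with coefficient $l$ from the extended Dynkin diagram.
Let $W'$ be its Weyl group. By \ref{lemEffective} and \ref{lemSpecial} the representation $j(W')$ is special.
Proposition \ref{propNonSpecial} in the appendix now shows that $l=2$ and that $\Psi$ has type $B_n$, $C_n$ or $F_4$.
But then $l$ is good for $X$ by \ref{lemBCF}.
\end{proof}

\section{Koszulity}

\begin{thm}\label{thmKoszul}
Suppose that $X$ satisfies $\IC^\O$-parity. Then there is a non-negatively graded $\O$-algebra $A$, free of finite rank and with
$A_0=\prod_{w\in\IW}\O$, such that for every field $k$ over $\O$ the algebra $k\otimes A$ is Koszul and
$$\P(X,k)\cong\rmod(k\otimes A).$$
\end{thm}
\begin{proof}
By \ref{thmBad} the prime $l$ is good for $X$. So we have the graded algebra $\wt A$ of \ref{thmGrading}.

\emph{Step 1: idempotents.}
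For each $w\in\IW$ fix a reduced word $\us$. Then $n_w(\us)=1$, and $n_x(\us)=0$ unless $x\leq w$. By \ref{propMorita},
$$\overline P(\us)\cong P_w\oplus\bigoplus_{x<w}P_x^{m_{xw}}$$
over both $\F$ and $\K$. The numbers $m_{xw}$ are the same in both cases, since they are determined by the $n_x(\us)$ and the multiplicities
\eqref{eqMult}. Graded indecomposable modules over a finite dimensional algebra are indecomposable \cite{GG}.
So $P_w^\F$ is cut out by an idempotent of degree zero. Lift it to an idempotent $e_w\in1_\us\wt A_01_\us$.
Projective $\wt A$-modules are determined by their reductions, so that
$$1_\us\wt A\cong e_w\wt A\oplus\bigoplus_{x<w}(e_x\wt A)^{m_{xw}}$$
as ungraded modules. By induction on $w$ and the Krull--Schmidt theorem, $\K\otimes e_w\wt A$ corresponds to $P_w^\K$.
Put $e=\sum e_w$ and $A=e\wt Ae$. Every simple $\wt A$-module is a quotient of $e\wt A$. Hence $A$ is Morita equivalent to $\wt A$,
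which gives the equivalences of categories.

\emph{Step 2: characteristic zero.}
Let $D_w$ be the self-dual indecomposable graded Soergel module over $\K$. If $\us$ is a reduced word for $w$, then $\K\B(\us)$ is the sum of
$D_w$ and of shifts of $D_x$ with $x<w$. The algebra $\End(\bigoplus_{w\in W}D_w)$ is Koszul, with degree zero part $\prod_W\K$
\cite{So1,BGS}. By \ref{thmGrading} and the graded Krull--Schmidt theorem, $\K\otimes A$ is isomorphic to its graded quotient by the
idempotents of all $x\notin\IW$. So $\K\otimes A$ is generated in degrees $0$ and $1$ and has degree zero part $\prod_{\IW}\K$.
It is therefore isomorphic to the graded algebra associated with its radical filtration.
The same is true of the Koszul grading which this basic algebra carries by \cite[4.4.4]{BGS} (see also \cite{We}).
Hence $\K\otimes A$ is Koszul. As $A$ is free, it is non-negatively graded and $A_0=\prod\O e_w$.

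\emph{Step 3: reduction modulo $l$.}
This step is Weidner's argument. Choose a resolution of $A_0$ by finitely generated graded projective $A$-modules and apply $\Hom_A(-,A_0)$.
We get a complex $C$ of graded free $\O$-modules of finite rank with
$$H^i(k\otimes C)=\Ext^i_{k\otimes A}(k\otimes A_0,k\otimes A_0)\cong\bigoplus_{x,y}\Hom(\IC_x^k,\IC_y^k[i]).$$
In each internal degree, the dimension for $k=\F$ is at least the dimension for $k=\K$. The total dimensions agree by \ref{facts}(4).
So they agree in each internal degree, and $\F\otimes A$ is Koszul. Koszulity is preserved by field extensions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Conditions (1) and (2) are equivalent by \ref{propParity}. They imply (3) and the last assertion by \ref{thmKoszul}.
The basic algebra of $\P(X,k)$ has dimension $\sum_x\big(\sum_w[\Delta_x^k:\IC_w^k]\big)^2$.
So (3) forces equality in \eqref{eqMult}, which is (1).
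\end{proof}

\section{Examples and applications}

\subsection{Minuscule varieties}
\begin{proof}[Proof of Corollary \ref{MainCor}]
As a stratified variety, $X$ is isomorphic to a minuscule variety of a simply laced group \cite[3.1]{BP}.
So assume that $G$ is simply laced, with roots of square length $2$, and let $\lambda$ be the minuscule weight.
Let $\us=(s_1,\ldots,s_n)$ be a reduced word for $w\in\IW$. It is known that the corresponding Bott--Samelson element of the antispherical
module is a Kazhdan--Lusztig basis element \cite{BDHN,Ba}. Here is a short proof.

In the notation of \cite[\S3]{So2}, we have $N_xC_s=N_{xs}+v^{(x^{-1}\lambda,\alpha_s)}N_x$ if $(x^{-1}\lambda,\alpha_s)=\pm1$,
and $N_xC_s=0$ otherwise. Put $d(x,y)=\frac12|x^{-1}\lambda-y^{-1}\lambda|^2$. If $y<ys$ both lie in $\IW$, then
$(ys)^{-1}\lambda=y^{-1}\lambda-\alpha_s$, and so
$$d(xs,ys)=d(x,y)\quad\text{and}\quad d(x,ys)=d(x,y)+(x^{-1}\lambda,\alpha_s).$$
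By induction we get $N_1C_{s_1}\cdots C_{s_n}=\sum_xn_x(\us)v^{d(x,w)}N_x$. This element is self-dual and $d(x,w)>0$ for $x\neq w$.
So it is the Kazhdan--Lusztig basis element of $w$. Setting $v=1$ gives $n_x(\us)=(P_w^\K:\Delta_x^\K)$.

Since $P_w^\F$ is a summand of $\overline P(\us)$, Proposition \ref{propMorita} yields
$$[\Delta_x^\F:\IC_w^\F]=(P_w^\F:\Delta_x^\F)\leq n_x(\us)=[\Delta_x^\K:\IC_w^\K].$$
Thus equality holds in \eqref{eqMult} and Theorem \ref{MainThm} applies.
\end{proof}

\subsection{Maximal parabolic subgroups}
The two halves of the proof are of use even when parity fails.

\begin{cor}
Let $G$ be simple, $P$ maximal and $m$ as in \ref{exMax}.
If $l>m$, then $\P(X,\F_l)$ has the graded version of Theorem \ref{thmGrading}.
If $l\leq m$, then some $\IC_w^{\Z_l}$ has torsion in a stalk or costalk.
\end{cor}
\begin{proof}
Combine \ref{exMax}, \ref{thmGrading} and \ref{thmBad}. Since the $\IC_w^\K$ are parity, a failure of parity over $\O$ is caused by torsion.
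\end{proof}

For example, the adjoint variety of $E_8$ has $m=2$, so we get a grading at the bad primes $3$ and $5$.
For the branch node of $E_8$ we have $m=6$, so torsion occurs at $2$, $3$ and $5$.

\appendix
\section{Special representations}

\begin{prop}\label{propNonSpecial}
Let $\Psi$ be irreducible. Let $\Psi'$ be obtained by deleting a node with prime coefficient $l$ from the extended Dynkin diagram,
and let $W'$ be its Weyl group. If $j(W')$ is special, then $l=2$ and $\Psi$ has type $B_n$, $C_n$ or $F_4$.
\end{prop}
\begin{proof}
In type $A$ there is no such node, and in the other classical types $l=2$.

In type $D_n$ we have $\Psi'=D_a\times D_b$ with $a\geq b\geq2$. Then $p(W')$ is a product of two Vandermonde determinants in the squares
of the coordinates. So $j(W')$ is the Specht module of the partition $\mu$ with column lengths $a,b$, with sign changes acting trivially.
Its symbol has the rows $(0,1,\ldots,a-1)$ and $(\mu_a,\mu_{a-1}+1,\ldots,\mu_1+a-1)$.
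The rows of a special symbol interlace \cite[\S11.4]{Ca}. Ours do not, since the second row ends in $a,a+1$.

In the exceptional types, recall that the $b$-invariant of a representation is the lowest degree in which it occurs in the polynomial ring.
For $j(W')$ it is the number of positive elements of $\Psi'$. The following table lists all $\Psi'$ to be considered, with this number
in brackets. The last column is read off from the lists of special representations in \cite[\S13.2]{Ca}.
\begin{center}
\begin{tabular}{l|l|l}
$\Psi$ & $\Psi'$ & $b$-invariants of special representations\\ \hline
$G_2$ & $2A_1\,(2)$, $A_2\,(3)$ & $0,1,6$\\
$F_4$, $l=3$ & $2A_2\,(6)$ & $0\text{--}4,\ 9,10,13,24$\\
$E_6$ & $3A_2\,(9)$, $A_5A_1\,(16)$ & $0\text{--}7,\ 10\text{--}13,\ 15,20,25,36$\\
$E_7$ & $A_5A_2\,(18)$, $A_7\,(28)$, & $0\text{--}16,\ 20\text{--}22,\ 25,30,36,37,46,63$\\
 & $D_6A_1\,(31)$ & \\
$E_8$ & $2A_4\,(20)$, $A_8\,(36)$, & $0\text{--}16,\ 20\text{--}26,\ 28,\ 30\text{--}32,\ 36,37,$\\
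 & $E_6A_2\,(39)$, $D_8\,(56)$, & $42,46,47,52,63,74,91,120$\\
 & $E_7A_1\,(64)$ &
\end{tabular}
\end{center}
This settles all cases except $2A_4$ and $A_8$ in $E_8$. By the same lists, there is just one special representation with $b=20$ and
just one with $b=36$. For a standard parabolic subgroup $W''$ the representation $j(W'')$ is special, for instance by \ref{facts}(2) and
\ref{lemSpecial}. So these two representations come from the parabolic subsystems $D_5$ and $E_6$.
If $j(W')$ were special, Macdonald's multiplicity one statement would put $p(W(D_5))$, respectively $p(W(E_6))$, into the span of
the translates of $p(W')$.

To exclude this we look at degrees in the direction of a root $\gamma$, with $(\gamma,\gamma)=2$.
The degree of $p(W')$ in this direction is the number of positive $\alpha\in\Psi'$ with $(\alpha,\gamma)\neq0$.
The system $\Psi'$ has full rank, and all its components have Coxeter number $h=5$, respectively $h=9$. So this number is at most
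$$\sum_{\alpha\in\Psi',\,\alpha>0}(\alpha,\gamma)^2=2h,$$
which is $10$, respectively $18$. This holds for every root $\gamma$, so the bound extends to the span of the translates of $p(W')$.
In an irreducible simply laced system with Coxeter number $h''$, a given root is non-orthogonal to exactly $2h''-3$ positive roots.
This gives $13$ for $D_5$ and $21$ for $E_6$, a contradiction.
\end{proof}

\end{document}
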